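\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\e}{\varepsilon}
\newcommand{\FF}{\mathscr F}
\newcommand{\hs}{\overline{s}}
\newcommand{\ts}{\underline{s}}
\newcommand{\usup}{\operatorname{lim\,sup}^{*}}
\newcommand{\linf}{\operatorname{lim\,inf}_{*}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\DIV}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title[Head and tail speeds with sign-changing forcing]{Head and tail speeds of mean curvature flow with sign-changing forcing}
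\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study interfaces with normal velocity $V=-\kappa+g(x)$, where $g$ is an arbitrary Lipschitz, $\ZZ^n$-periodic function. For positive $g$, Gao and Kim described their large time behavior by a head speed and a tail speed. We remove the sign condition. Both speeds exist in every dimension and bound the macroscopic motion. They depend continuously on the direction when $n=2$. For $n\ge3$ they are semicontinuous, and an example shows that they can jump. We also prove that every nonzero head or tail speed is the speed of a pulsating wave, in any periodic medium and any direction. This is new for positive $g$ as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge 2$. This paper is about domains $\Omega_\e(t)\subset\RR^n$ whose boundaries have the outward normal velocity
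\begin{equation}\label{law}
V=-\e\kappa+g(x/\e),
\end{equation}
where $\kappa$ is the sum of the principal curvatures, positive for a ball. The motion is defined through viscosity solutions of the level set equation
\begin{equation}\label{eq}
u^\e_t=\FF(\e D^2u^\e,Du^\e,x/\e),\qquad
\FF(X,p,y):=\tr\{X(I-\widehat p\otimes\widehat p)\}+g(y)|p|,
\end{equation}
with $\widehat p=p/|p|$. The question is what happens as $\e\to0$. Our only assumption is that
\begin{equation}\label{H}
g:\RR^n\to\RR\ \text{ is Lipschitz continuous and $\ZZ^n$-periodic.}\tag{H}
\end{equation}

Homogenization, meaning locally uniform convergence of $u^\e$, is known under additional conditions. Lions and Souganidis \cite{LS} assume $\inf(g^2-(n-1)|Dg|)>0$. Caffarelli and Monneau \cite{CM} treat $g>0$ in the plane, and Dirr, Karali and Yip \cite{DKY} construct correctors when $\|g\|_{C^2}$ is small. Jang \cite{J} shows that bounded correctors always suffice. For random media see \cite{AC,F,FI}. Homogenization can fail for positive $g$ when $n\ge3$ \cite{CM}, and for sign-changing $g$ already when $n=2$ \cite{CLS}.

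The closest work to ours is that of Gao and Kim \cite{GK}. For $g>0$ they show that the foremost and the rearmost parts of an initially flat front have asymptotic speeds, the \textit{head speed} and the \textit{tail speed}, and that these are continuous in the direction. They leave the sign-changing case open. In that case fronts may stop, recede, or leave cavities behind. Our first two theorems determine how much of their description remains true.

\begin{theorem}[Propositions \ref{speeds}, \ref{micro}, \ref{planar}, \ref{homog}]\label{main1}
Assume \eqref{H}. There are functions $\hs,\ts:\Sp^{n-1}\to[\min g,\max g]$ such that the following hold.
\begin{enumerate}
\item[(a)] $\ts\le\hs$, the function $\hs$ is upper semicontinuous, and $\ts$ is lower semicontinuous. If $n=2$, both are continuous.
\item[(b)] Let $u^\e(x,0)=-x\cdot\nu$. Let $\Sigma$ be either $\RR^n$ or a closed cylinder of radius at least $\sqrt n/2$ with axis parallel to $\nu$. Then
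\begin{align*}
\hs(\nu)&=\lim_{t\to\infty}t^{-1}\sup\{x\cdot\nu: x\in\Sigma,\ u^1(x,t)=0\},\\
\ts(\nu)&=\lim_{t\to\infty}t^{-1}\inf\{x\cdot\nu: x\in\Sigma,\ u^1(x,t)=0\},
\end{align*}
and the half-relaxed limits as $\e\to0$ are
\[
\usup u^\e=-x\cdot\nu+\hs(\nu)t,\qquad \linf u^\e=-x\cdot\nu+\ts(\nu)t.
\]
\item[(c)] Let $u^\e(\cdot,0)=u_0$ be uniformly continuous. Then $\usup u^\e$ is a subsolution of $u_t=\hs(-\widehat{Du})|Du|$, and $\linf u^\e$ is a supersolution of $u_t=\ts(-\widehat{Du})|Du|$. The family $u^\e$ converges locally uniformly for every such $u_0$ if and only if $\hs\equiv\ts$.
\end{enumerate}
\end{theorem}

The restriction to $n=2$ in (a) is sharp.

\begin{theorem}[Proposition \ref{jump}]\label{main2}
For every $n\ge3$ there is $g=g(x_1,x_2)$ satisfying \eqref{H} such that
\[
\ts(\nu)=0\quad\text{if }\nu_3=\dots=\nu_n=0,\qquad \ts(\nu)\ge 2\sqrt3\quad\text{for all other }\nu\in\Sp^{n-1}.
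\]
For the forcing $-g$, the head speed is discontinuous.
\end{theorem}

It is remarked in \cite{GK} that pulsating waves with speeds $\hs$ and $\ts$ would follow from local regularity of the flow, which is available there only in laminar media. We obtain such waves under \eqref{H} alone. A discontinuous function is called a solution if its upper envelope is a subsolution and its lower envelope is a supersolution.

\begin{theorem}[Proposition \ref{waves}]\label{main3}
Assume \eqref{H} and let $s:=\hs(\nu)\ne0$. There is a $\ZZ^n$-periodic function $w:\RR^n\to[-\infty,0]$ with the following properties, where $D:=\{w>-\infty\}$ and $E$ is the interior of $D$.
\begin{enumerate}
\item[(a)] $\arctan(w(x)-x\cdot\nu+st)$ solves \eqref{eq} with $\e=1$ in all of $\RR^n\times\RR$.
\item[(b)] $E\neq\emptyset$ and $|D\smallsetminus E|=0$. The function $w$ is locally bounded in $E$ and continuous at almost every point.
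\item[(c)] The characteristic function of $D$ is a stationary solution of \eqref{eq} with $\e=1$.
\item[(d)] If $u^1(x,0)=-x\cdot\nu$, then $u^1(x,t)\ge w(x)-x\cdot\nu+st$ for all $t\ge0$.
\end{enumerate}
If $s:=\ts(\nu)\ne0$, the same holds with $w:\RR^n\to[0,\infty]$, $D:=\{w<\infty\}$, and the inequality in (d) reversed.
\end{theorem}

The sets $\Omega(t)=\{x\cdot\nu<w(x)+st\}$ thus move by \eqref{law} and satisfy $\Omega(t+k\cdot\nu/s)=\Omega(t)+k$ for $k\in\ZZ^n$. When $g>0$, Theorem \ref{main3} applies to both speeds in all directions, and it shows that the fingers of \cite{GK} fill a positive fraction of space (Corollary \ref{fingers}). To our knowledge, waves in the absence of homogenization had been constructed only for $g=g(x_1,\dots,x_{n-1})$ and $\nu=e_n$. In that setting Cesaroni and Novaga \cite{CN} obtain the fastest wave by a variational method, and \cite{GK} obtains profiles for both speeds that solve the equation away from an obstacle.

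Our estimates also give a homogenization criterion that involves neither the sign nor the derivatives of $g$.

\begin{corollary}[Proposition \ref{small}]\label{main4}
There is $\delta_n>0$, depending only on $n$, such that \eqref{eq} homogenizes whenever \eqref{H} holds and $\|g\|_{L^\infty}\le\delta_n$.
\end{corollary}

No result of \cite{GK} is used below. We do not reprove its continuity statement for $g>0$ and $n\ge3$, and we make no claim about waves of speed zero.

\medskip

{\bf Main challenges and new ingredients}

\medskip

The local comparison principle of \cite{GK} needs a positive minimal speed. We replace it by Fekete's subadditivity lemma and a blow-up argument. This part is elementary, and it gives all of Theorem \ref{main1} except continuity.

For the waves we use the usual discounted cell problem, as in \cite{LS,CM}. Its solutions are not known to be equicontinuous, and their oscillation need not be bounded. Their two half-relaxed limits could therefore be unrelated, and the upper one could be finite only on a null set. We exclude the first possibility by an integral estimate for Lipschitz envelopes (Lemma \ref{layer}), and the second by a contact set argument (Lemma \ref{null}). Several ideas here have known models. The differential inequality for distance functions is classical, see \cite{BSS}. Lemma \ref{perimeter} is a viscosity version of the one-sided minimizing property of monotone flows \cite{W}. Lemma \ref{layer} plays the role of Brakke's clearing out lemma \cite{B}, and Lemma \ref{null} is modelled on the Krylov--Tso maximum principle \cite{T}.

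Continuity for $n=2$ uses planar topology, as do \cite{CM,F} for positive $g$. A jump of $\hs$ would confine the head to a strip with rational direction, and a head confined to a strip can be reused in all nearby directions.

The example rests on fattening at a point of tangency, a phenomenon found for forced curvature flow by Bellettini and Paolini \cite{BP}. We build a stationary cavity whose two lobes meet at a tangency, and take its product with a line. A front whose normal is orthogonal to the line leaves the cavity intact. After any tilt, the strong maximum principle separates the lobes, and both collapse.

\medskip

{\bf Outline of the paper}

\medskip

Section \ref{s:cell} introduces the cell problems, and Section \ref{s:env} contains the measure estimates. The speeds are defined and studied in Section \ref{s:speeds}. Section \ref{s:hom} completes the proofs of Theorem \ref{main1} and Corollary \ref{main4}. Theorems \ref{main3} and \ref{main2} are proved in Sections \ref{s:non} and \ref{s:lam}, respectively.

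\section{Cell problems}\label{s:cell}

\subsection{Setup}

Let $M:=\|g\|_{L^\infty}$. We write $\FF[u]:=\FF(D^2u,Du,x)$, and $\FF_h[u]$ if $g$ is replaced by $h$. Inequalities are meant in the viscosity sense, with the semicontinuous envelopes of $\FF$ at $p=0$. Subsolutions are upper semicontinuous, may take the value $-\infty$, and are tested where they are finite. The map
\begin{equation}\label{sym}
(u,g,\nu)\longmapsto(-u,-g,-\nu)
\end{equation}
exchanges subsolutions with supersolutions and heads with tails, so we usually state only one of two symmetric assertions.

We use the following standard facts about $u_t=\FF[u]$, see \cite{CIL,G,CM}.
\begin{enumerate}
\item[(V1)] \textit{Comparison.} For uniformly continuous $u_0$ there is a unique continuous solution $u$ with this datum such that $u-u_0$ is bounded for bounded times. If $\tilde u$ is a subsolution on $\RR^n\times[0,T]$, $\tilde u(\cdot,0)\le u_0$ and $\tilde u-u_0$ is bounded above, then $\tilde u\le u$.
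\item[(V2)] \textit{Stability.} For a family of subsolutions that is locally bounded above, upper half-relaxed limits and the upper envelope of the supremum are subsolutions.
\item[(V3)] \textit{Relabeling.} Let $\theta$ be continuous and nondecreasing. If $u$ is a subsolution, so is $\theta(u)$. If $\FF[U]\ge-C$ with $C\ge0$ and $\theta$ is $1$-Lipschitz, then $\FF[\theta(U)]\ge-C$.
\item[(V4)] \textit{Test functions.} It suffices to use test functions for which $D\phi\ne0$, or else $D\phi=0$ and $D^2\phi=0$, at the contact point \cite{BG}. The subsolution inequality also holds at maxima taken only over past times.
\item[(V5)] \textit{Discounted problem.} For $\lambda>0$ and $\nu\in\Sp^{n-1}$ there is a continuous periodic solution $w^\lambda$ of $\lambda w^\lambda=\FF[w^\lambda-x\cdot\nu]$, and $|\lambda w^\lambda|\le M$.
\end{enumerate}

\begin{definition}
For a closed set $K$, let $I_K$ equal $0$ on $K$ and $-\infty$ elsewhere. A closed set $K\subset\RR^n\times\RR$, with time slices $K(t)$, is a \textit{subflow} if $I_K$ is a subsolution. This means that $\phi_t\le\FF[\phi]$ at each local minimum of a test function $\phi$ restricted to $K$. A closed set $K\subset\RR^n$ is \textit{substationary} if $K\times\RR$ is a subflow.
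\end{definition}

If $u$ is a subsolution, then $\{u\ge c\}$ is a subflow, as one sees by letting $m\to\infty$ in $m\min\{u-c,0\}$. By (V2), the closure of a union of substationary sets is substationary.

\begin{definition}
A \textit{subcorrector} of speed $s$ in the direction $\nu$ is an upper semicontinuous function $w:\RR^n\to[-\infty,\infty)$, bounded above and not identically $-\infty$, such that
\[
\FF[w-x\cdot\nu]\ge s.
\]
Its \textit{domain} is $\{w>-\infty\}$. It is not required to be periodic. \textit{Supercorrectors} $z:\RR^n\to(-\infty,\infty]$ are defined through \eqref{sym}. They are bounded below and satisfy $\FF[z-x\cdot\nu]\le s$.
\end{definition}

\subsection{Properties}

Let $u_\nu$ solve $u_t=\FF[u]$ with datum $-x\cdot\nu$, and set $v_\nu:=u_\nu+x\cdot\nu$. By (V1), $v_\nu$ is periodic in $x$ and $t\min g\le v_\nu\le t\max g$.

\begin{lemma}\label{basic}
\begin{enumerate}
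\item[(i)] If $w$ is a subcorrector of speed $s$, then $v_\nu\ge w-\sup w+st$.
\item[(ii)] The closure of the domain of a subcorrector is substationary.
\item[(iii)] If $K\neq\emptyset$ is substationary and $K\subset\{x\cdot\nu\le C\}$, then $I_K+x\cdot\nu$ is a subcorrector of speed $0$, and $u_\nu\ge-C$ on $K\times[0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U=w-x\cdot\nu$. Since $U+st$ is a subsolution, (i) follows from (V1). For (ii), note that $\FF[U/m]\ge s/m$, and that the upper half-relaxed limit of $U/m$ as $m\to\infty$ is $I_K$, where $K$ is the closure of the domain. Part (iii) follows from the definitions and (i).
\end{proof}

\section{Lipschitz envelopes}\label{s:env}

In this section $g$ need not be periodic, and $M$ is any bound for $|g|$. The balls $B_r$ have a common, arbitrary center $x_0$.

\subsection{A linear inequality}

\begin{lemma}\label{envelope}
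Let $L>0$ and $Z(y):=\sup_x\{U(x)-L|x-y|\}$. Suppose that for every $y$ in an open set $O$ the supremum is finite and is attained at a point $x\ne y$ near which $\FF[U]\ge-C$. Then $|DZ|=L$ a.e. in $O$, and $\Delta Z\ge-C-LM$ in $O$ in the sense of distributions.
\end{lemma}

\begin{proof}
The function $Z$ is $L$-Lipschitz. Let $x,y$ be as in the statement and $e=\widehat{x-y}$. Then $U(x)-L|x-\cdot|$ touches $Z$ from below at $y$, so $DZ(y)=Le$ if this gradient exists. If $\phi$ touches $Z$ from above at $y$, it follows likewise that $D\phi(y)=Le$ and $\phi_{ee}(y)\ge0$. Moreover $\phi(\cdot+y-x)+L|x-y|$ touches $U$ from above at $x$. Hence
\[
\Delta\phi(y)\ge\Delta\phi(y)-\phi_{ee}(y)\ge-C-LM.
\]
For the Laplacian, viscosity and distributional inequalities are equivalent.
\end{proof}

\subsection{Growing sets}

\begin{lemma}[Perimeter and density]\label{perimeter}
Let $U$ be bounded above and satisfy $\FF[U]\ge\sigma>0$ in an open set $\Omega\subset B_3$. Assume that $A:=\{x\in\Omega:U(x)\ge c\}$ is relatively closed in $B_3$, and let $d:=\dist(\cdot,A)$.
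\begin{enumerate}
\item[(i)] Let $\chi$ be Lipschitz and nonincreasing, equal to $1$ near $0$ and to $0$ on $[\frac12,\infty]$. For every Lipschitz $\phi\ge0$ with compact support in $B_2$,
\begin{equation}\label{per}
\int\phi\,|D\chi(d)|\le\int\chi(d)\,(M\phi+|D\phi|).
\end{equation}
\item[(ii)] If $x_0\in A$, then $|A\cap B_r|\ge4^{-n}|B_r|$ for $0<r\le r_0:=1/(1+M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\underline{Step 1.} Choose $\rho\in(0,\frac14)$ so small that $\chi=1$ on $[0,2\rho]$ and that $\overline B_\rho(x)\subset\Omega$ for all $x\in A\cap\overline B_{5/2}$. Let $\theta=\sigma/(2n+2M)$. For such $x$ we have $\FF[\theta|\cdot-x|^2]<\sigma$ in $B_\rho(x)$. Thus $U-\theta|\cdot-x|^2$ attains its maximum over $\overline B_\rho(x)$ on the boundary, and
\begin{equation}\label{growth}
\max_{\partial B_\rho(x)}U\ge U(x)+\theta\rho^2.
\end{equation}

\underline{Step 2.} For $i\ge0$ set $A_i=\{x\in\Omega:U\ge c+i\theta\rho^2\}$, $d_i=\dist(\cdot,A_i)$ and $\zeta_i=\chi(d_i)$. Then $\zeta_i\ge\zeta_{i+1}$, and $\zeta_i=0$ for large $i$. Let $A_i\neq\emptyset$. This set is substationary in $\Omega$, so Lemma \ref{envelope}, applied to $I_{A_i}$, gives $\Delta d_i\le M$ in $B_2\cap\{0<d_i<1\}$.

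By \eqref{growth}, $d_{i+1}<2\rho$ on $B_2\cap\{d_i<\rho\}$. Therefore $\phi(\zeta_i-\zeta_{i+1})$ is supported in $\{\rho\le d_i\le\frac12\}$, and it may be used as a test function. Almost everywhere we have $|D\zeta_i|=-Dd_i\cdot D\zeta_i$ and $|D\zeta_{i+1}|\ge-Dd_i\cdot D\zeta_{i+1}$. Hence
\[
\int\phi\,(|D\zeta_i|-|D\zeta_{i+1}|)\le-\int\phi\,Dd_i\cdot D(\zeta_i-\zeta_{i+1})\le\int(\zeta_i-\zeta_{i+1})(M\phi+|D\phi|).
\]
Summing over $i$ proves (i).

\underline{Step 3.} Fix $\delta\in(0,\frac12)$, and let $A^\delta=\{d\le\delta\}$ and $m(r)=|A^\delta\cap B_r|>0$. In \eqref{per} let $\chi$ decrease to the characteristic function of $[0,\delta]$, and then let $\phi$ increase to that of $B_r$. For a.e. $r<1$, the perimeter of $A^\delta$ in $B_r$ is then at most $Mm+m'$. The isoperimetric inequality for $A^\delta\cap B_r$ yields
\[
n|B_1|^{1/n}m^{1-1/n}\le Mm+2m'.
\]
For $r\le r_0$ the term $Mm$ is at most half of the left side. So $(m^{1/n})'\ge|B_1|^{1/n}/4$. Integrating and sending $\delta\to0$ gives (ii).
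\end{proof}

The next lemma is our substitute for equicontinuity.

\begin{lemma}[Layer estimate]\label{layer}
Let $U\in C(\RR^n)$ satisfy $\FF[U]\le M$ in $\RR^n$ and $\FF[U]\ge\sigma>0$ in $B_3\cap\{U>c-1\}$. For $\eta>0$ put $A=\{U\ge c\}$ and $K=\{U\le c-\eta\}$. Then, for $0<\rho<\frac12$,
\[
\big|\{y\in B_1:\dist(y,A)<\rho,\ \dist(y,K)<\rho\}\big|\le C\Big(\rho+\frac{\rho^2}{\eta}\Big),
\]
where $C$ depends only on $n$ and $M$.
\end{lemma}

\begin{proof}
Fix a cutoff $\phi$ supported in $B_2$ and equal to $1$ on $B_1$. Let $d=\dist(\cdot,A\cap B_3)$. Use \eqref{per} with $\chi$ decreasing linearly from $1$ to $0$ on $[\delta,\rho]$, and let $\delta\to0$. This gives $|B_1\cap\{0<d<\rho\}|\le C\rho$. It remains to estimate the part of the set that lies in $A$.

Let $\tilde U=\min\{(U-c+\eta)_+,\eta\}$, so that $\FF[\tilde U]\le M$ by (V3). Put
\[
L=\frac{\eta}{2\rho},\qquad Z(y)=\min_x\{\tilde U(x)+L|x-y|\}\ge0.
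\]
By Lemma \ref{envelope} and \eqref{sym}, we have $|DZ|=L$ and $\Delta Z\le(1+L)M$ in the open set $\{Z<\tilde U\}$.

Since $U$ is continuous, we can choose $\chi$ with such a short support that $\tilde U>\eta/2$ on the support of $\zeta:=\phi\chi(d)$. By \eqref{per}, $\int|D\zeta|\le C$ regardless of this choice. The function $\zeta\,(\eta/2-Z)_+$ has compact support in $\{Z<\tilde U\}$. Testing the inequality for $\Delta Z$ with it, we obtain
\[
L^2\int_{\{Z<\eta/2\}}\zeta\le\frac\eta2\Big(L\int|D\zeta|+(1+L)M\int\zeta\Big).
\]
Thus $|B_1\cap A\cap\{Z<\eta/2\}|\le C(\rho+\rho^2/\eta)$. Finally, $Z<\eta/2$ wherever $\dist(\cdot,K)<\rho$.
\end{proof}

\subsection{Shrinking sets}

\begin{lemma}\label{null}
Let $\FF[U]\ge s$ in $\RR^n$ with $s<0$, and assume that $\{U>-\infty\}$ has measure zero. Then $\{U\ge c\}$ is substationary for every $c\in\RR$.
\end{lemma}

\begin{proof}
The sets $K(t)=\{U+st\ge c\}$ form a nonincreasing subflow. Suppose that $K(0)$ is not substationary.

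\underline{Step 1.} By (V4), the inequality fails for a test function with nonzero gradient. We can therefore choose Euclidean coordinates $x=(x',x_n)$ with $0\in K(0)$, a quadratic form $P(x')$ with $\Delta P+g(0)<0$, and $\gamma>0$, such that $K(0)\subset\{x_n\le P(x')-\gamma|x'|^2\}$ near $0$. For $p\in\RR^{n-1}$ define
\[
\ell_p(x)=x_n-P(x')+p\cdot x',\qquad h(p,t)=\max_{K(t)\cap\overline B_r(0)}\ell_p .
\]
Take first $r$ and then $\delta$ small, and consider $|p|<\delta$ and $-\delta<t<0$. Then $\FF[-\ell_p]\le-2b$ in $\overline B_r(0)$ for some fixed $b>0$. Also, all maximizers lie in the open ball, because $0$ is the only maximizer for $(p,t)=(0,0)$.

The function $h$ is bounded and convex in $p$, and it satisfies
\begin{equation}\label{decay}
h(p,t')\le h(p,t)-b(t'-t)\qquad\text{for }t<t'.
\end{equation}
Indeed, otherwise $-\ell_p(x)-b\tau$ would attain its minimum over $x\in K(\tau)\cap\overline B_r(0)$, $t\le\tau\le t'$, at some $\tau>t$. That would give $-b\le-2b$.

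\underline{Step 2.} Let $S_t$ be the set of all maximizers at time $t$, as $p$ varies. The functions $\ell_p$ are uniformly Lipschitz on the ball, so \eqref{decay} implies $\dist(S_t,S_{t'})\ge b'|t-t'|$ with $b'>0$. Thus $t$ is a Lipschitz function on the null set $\bigcup_tS_t$. Extending it to $\RR^n$ and using the coarea formula, we get $\mathcal H^{n-1}(S_t)=0$ for a.e. $t$.

Wherever $D_ph(p,t)$ exists, it equals $x'$ for every maximizer $x$. Hence, for a.e. $t$, the range of $D_ph(\cdot,t)$ is null. By Alexandrov's theorem and the area formula \cite{EG}, for such $t$ the function $h(\cdot,t)$ has a second order expansion with singular Hessian at a.e. $p$.

\underline{Step 3.} Each $h(p,\cdot)$ is bounded and monotone, hence differentiable a.e. By Fubini's theorem there are a time $t_1$ as in Step 2 and a constant $C$ such that
\[
G=\{p: h(p,t)\le h(p,t_1)+C(t_1-t)\ \text{ for all }t\in(-\delta,t_1]\}
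\]
has positive measure. Choose a density point $p_0$ of $G$ at which $h(\cdot,t_1)$ has a second order expansion with singular Hessian $X\ge0$. Let $y$ be a maximizer for $(p_0,t_1)$.

As $q\to0$, the point $p_0+q$ is a convex combination of points of $G$ at distance $o(|q|)$ from it. By convexity of $h(\cdot,t)$, for any $\eta>0$, all small $q$ and all $t\in(-\delta,t_1]$,
\[
h(p_0+q,t)\le h(p_0,t_1)+q\cdot y'+\tfrac12(X+\eta I)q\cdot q+C(t_1-t).
\]
For $x\in K(t)$ near $y$, the left side is at least $\ell_{p_0}(x)+q\cdot x'$. Take $q=R(x'-y')$, where $R=(X+\eta I)^{-1}$. We find that
\[
\phi(x,t)=-\ell_{p_0}(x)-\tfrac12R(x'-y')\cdot(x'-y')-Ct
\]
has a local minimum on $K\cap\{t\le t_1\}$ at $(y,t_1)$. Let $N$ be the unit vector along $D\ell_{p_0}(y)$. Its last component $N_n$ is nonzero and independent of $\eta$. Then
\[
-C\le\FF[\phi](y)\le-N_n^2\tr R\le-N_n^2/\eta,
\]
which is false for small $\eta$.
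\end{proof}

\section{Head and tail speeds}\label{s:speeds}

\subsection{Basic facts}

Let $a_\nu(t):=\max_xv_\nu(x,t)$ and $b_\nu(t):=\min_xv_\nu(x,t)$.

\begin{definition}
The head and tail speeds in the direction $\nu$ are
\[
\hs(\nu):=\inf_{t>0}\frac{a_\nu(t)}t,\qquad\ts(\nu):=\sup_{t>0}\frac{b_\nu(t)}t .
\]
\end{definition}

\begin{proposition}[Ordering and semicontinuity]\label{speeds}
As $t\to\infty$, we have $a_\nu(t)/t\to\hs(\nu)$ and $b_\nu(t)/t\to\ts(\nu)$. In particular $\min g\le\ts\le\hs\le\max g$. The function $\hs$ is upper semicontinuous, and $\ts$ is lower semicontinuous.
\end{proposition}

\begin{proof}
Since $u_\nu(\cdot,t)\le u_\nu(\cdot,0)+a_\nu(t)$, comparison gives $a_\nu(t+t')\le a_\nu(t)+a_\nu(t')$. The first limit is then Fekete's lemma. If $\nu_j\to\nu$, then $\usup u_{\nu_j}\le u_\nu$ by (V1) and (V2). By periodicity, $\nu\mapsto a_\nu(t)$ is upper semicontinuous for each $t$, and so is the infimum $\hs$. The remaining claims follow from \eqref{sym}.
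\end{proof}

\begin{proposition}\label{micro}
Theorem \ref{main1}(b) holds.
\end{proposition}

\begin{proof}
If $u_\nu(x,t)=0$, then $x\cdot\nu=v_\nu(x,t)\le a_\nu(t)$. Conversely, every closed ball of radius $\sqrt n/2$ contains a maximum point of $v_\nu(\cdot,t)$. So $\Sigma$ contains a maximum point $x$ with $a_\nu(t)-\sqrt n\le x\cdot\nu\le a_\nu(t)$. There $u_\nu(x,t)\ge0$, and moving from $x$ in the direction $\nu$ we reach a zero of $u_\nu(\cdot,t)$. The supremum in (b) therefore lies in $[a_\nu(t)-\sqrt n,a_\nu(t)]$.

The formula for $\usup u^\e$ follows from $u^\e=-x\cdot\nu+\e v_\nu(x/\e,t/\e)$ and periodicity. The statements on $\ts$ follow from \eqref{sym}.
\end{proof}

\subsection{An equivalent description}

Fix $\nu$ and a sequence $\lambda_j\to0$. With $w^\lambda$ as in (V5), put
\[
w_j:=w^{\lambda_j}-\max w^{\lambda_j},\qquad U_j:=w_j-x\cdot\nu,\qquad\mu_j:=\lambda_j\max w^{\lambda_j}.
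\]
Then
\begin{equation}\label{disc}
\FF[U_j]=\mu_j+\lambda_jw_j\in[-M,M],\qquad \max w_j=0 .
\end{equation}

\begin{proposition}\label{cell}
We have $\mu_j\to\hs(\nu)$, and $\usup w_j$ is a periodic subcorrector of speed $\hs(\nu)$ with maximum $0$. No subcorrector has a larger speed. Symmetrically, $\lambda_j\min w^{\lambda_j}\to\ts(\nu)$, and $\ts(\nu)$ is the least speed of a supercorrector, attained by a periodic one.
\end{proposition}

\begin{proof}
By Lemma \ref{basic}(i), every subcorrector has speed at most $\hs(\nu)$. Since $U_j+\mu_jt$ is a supersolution and $w_j$ is bounded, (V1) gives $\hs(\nu)\le\mu_j$.

Suppose $\mu_j\to\mu$ along a subsequence, and let $w=\usup w_j$ along it. This function is periodic and has maximum $0$. If a test function touches $w$ strictly at a point where $w$ is finite, then $w_j$ stays bounded at the approximating contact points, so $\lambda_jw_j\to0$ there. Hence $w$ is a subcorrector of speed $\mu$, which forces $\mu=\hs(\nu)$. Thus the whole sequence $\mu_j$ converges, and the same argument applies to it.
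\end{proof}

\subsection{Continuity in the plane}

In this subsection $n=2$. A \textit{continuum} is a compact connected set. We use the fact that each component of a compact set $X\subset\RR^2$ is the intersection of a decreasing sequence of sets that are both open and closed in $X$. In particular, if the component misses a given closed set, then so does one of these sets.

\begin{definition}
A $\ZZ^2$-periodic set \textit{winds along} $k\in\ZZ^2\smallsetminus\{0\}$ if it contains a continuum $\Gamma$ with $x,x+k\in\Gamma$ for some $x$.
\end{definition}

In this situation the connected set $\Gamma+\ZZ k$ lies in a strip parallel to $k$, and it meets every continuum that crosses the strip. The same is true of its integer translates. Consequently,
\begin{equation}\label{wall}
\begin{gathered}
\text{if a periodic set winds along $k$, then every continuum in its}\\
\text{complement lies in a strip parallel to $k$ of a fixed width.}
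\end{gathered}
\end{equation}

\begin{lemma}\label{winding}
The domain of a periodic subcorrector of positive speed winds along some $k$.
\end{lemma}

\begin{proof}
Let $U=w-x\cdot\nu$ be finite at $x_0$, and let $A=\{U\ge U(x_0)\}$. Let $\Gamma_R$ be the component of $x_0$ in $A\cap\overline B_R(x_0)$, and let $P\supset\Gamma_R$ be open and closed in that set.

The set $P$ meets $\partial B_R(x_0)$. Otherwise a maximum point of $U$ on $P$ would be a local maximum of $U$, which is impossible for a positive speed. Hence $\Gamma_R$ meets $\partial B_R(x_0)$.

For $x\in\Gamma_R\cap B_{R-3}(x_0)$, apply Lemma \ref{perimeter}(ii) with $\Omega=B_3(x)\smallsetminus(A\smallsetminus P)$. It gives $|P\cap B_{r_0}(x)|\ge|B_{r_0}|/16$. Letting $P$ decrease, we get the same bound for $\Gamma_R$. Therefore $|\Gamma_R|\to\infty$ as $R\to\infty$. Once $|\Gamma_R|>1$, two distinct points of $\Gamma_R$ differ by an integer vector.
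\end{proof}

\begin{proposition}[Continuity]\label{planar}
If $n=2$, then $\hs$ and $\ts$ are continuous.
\end{proposition}

\begin{proof}
By Proposition \ref{speeds} and \eqref{sym}, it suffices to show that $\hs$ is lower semicontinuous. Suppose instead that $\nu_j\to\nu$ and
\begin{equation}\label{contra}
\hs(\nu_j)<\sigma<s:=\hs(\nu)\qquad\text{for all }j.
\end{equation}
We may assume $\sigma\ne0$. By Proposition \ref{cell}, there is a periodic subcorrector $w\le0$ of speed $s$ in the direction $\nu$, with domain $D$. By the same proposition and \eqref{disc}, there are continuous periodic functions $z_j$ such that $Y_j:=z_j-x\cdot\nu_j$ satisfies $\FF[Y_j]\le\sigma$.

By Lemma \ref{basic}(i), a supercorrector $z\ge0$ of speed $\sigma$ in the direction $\nu$ satisfies $w+st\le v_\nu\le z+\sigma t$. So its domain is disjoint from $D$. In Steps 1 and 2 we use this to prove that
\begin{equation}\label{confine}
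\begin{gathered}
\text{there are $x_0\in D$, $k\in\ZZ^2\smallsetminus\{0\}$ and an open strip $S$ parallel to $k$}\\
\text{such that every continuum in $D$ through $x_0$ lies in $S$.}
\end{gathered}
\end{equation}

\underline{Step 1.} Let $\sigma<0$. The function $z=\linf(z_j-\min z_j)$ is a periodic supercorrector of speed $\sigma$ in the direction $\nu$. By Lemma \ref{winding} and \eqref{sym}, its domain winds along some $k$. Now \eqref{wall} gives \eqref{confine}.

\underline{Step 2.} Let $\sigma>0$. We first fill in the cavities of $Y_j$. Define $\tilde Y_j(x)$ as the infimum of those $c>Y_j(x)$ for which the component of $x$ in $\{Y_j<c\}$ is unbounded. It is finite because $z_j$ is bounded, and $\tilde z_j:=\tilde Y_j+x\cdot\nu_j$ is periodic.

Let $H$ be a bounded component of $\{Y_j<c\}$. Replacing $Y_j$ on $H$ by $\max\{Y_j,c-\delta\}$ changes nothing near $\partial H$. So, by (V3) and (V2), raising $Y_j$ to the value $c$ on $H$ preserves the inequality $\FF\le\sigma$. Two such components are either disjoint, or the one with the lower level lies in the other. Hence finitely many of them can be raised at once. Using all components with rational $c$, we see that $\tilde Y_j$ is an increasing limit of continuous supersolutions. Thus it is lower semicontinuous, and $\FF[\tilde Y_j]\le\sigma$.

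Subtract a constant so that $\min\tilde z_j=0$, with the minimum attained at $x_j\in[0,1]^2$. Then $\tilde Y_j(x_j)<2$. By construction, $\{\tilde Y_j\le2\}$ contains, for each $R>2$, a path in $\overline B_R(0)$ from $x_j$ to $\partial B_R(0)$. The function $z=\linf\tilde z_j$ is a supercorrector of speed $\sigma$ in the direction $\nu$, and it is finite on Hausdorff limits of these paths. Hence the complement of $D$ contains continua of arbitrarily large diameter. By \eqref{wall}, $D$ cannot wind along two independent vectors.

Since $s>0$, Lemma \ref{winding} provides a continuum $\Gamma\subset D$ that contains two points $x_0$ and $x_0+k$. If \eqref{confine} failed for this $x_0$ and $k$, some continuum $\Gamma'\subset D$ through $x_0$ would cross a distant integer translate of $\Gamma+\ZZ k$. It would then meet $\Gamma+l$ for some $l\in\ZZ^2\smallsetminus\RR k$. The continuum $\Gamma'\cup(\Gamma+l)$ would contain $x_0$ and $x_0+l$, so $D$ would also wind along $l$. This proves \eqref{confine}.

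\underline{Step 3.} We restrict $w$ to the strip. For large $m$, consider the compact set
\[
X_m=\{w\ge-m\}\cap\overline S\cap\overline B_m(x_0).
\]
By \eqref{confine}, there is a set $P_m\ni x_0$, open and closed in $X_m$, that misses $\partial S$. Let $\tilde w_m=w+I_{P_m}$. A test function that touches $\tilde w_m$ from above at a point of $B_m(x_0)$ where $\tilde w_m>-m$ also touches $w$ locally. Therefore $\tilde w:=\usup\tilde w_m$ is a subcorrector of speed $s$. It is finite at $x_0$, and its domain lies in $\overline S$. Write $\tilde U=\tilde w-x\cdot\nu$.

\underline{Step 4.} Suppose $\nu\cdot k\ne0$, and let $\theta_j=(\nu_j\cdot k)/(\nu\cdot k)$, so that $\theta_j\to1$. The vector $\nu_j-\theta_j\nu$ is orthogonal to $k$, so
\[
\theta_j\tilde U+x\cdot\nu_j=\theta_j\tilde w+x\cdot(\nu_j-\theta_j\nu)
\]
is bounded above for large $j$. This function is a subcorrector of speed $\theta_js$ in the direction $\nu_j$. Thus $\hs(\nu_j)\ge\theta_js$, contrary to \eqref{contra}.

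\underline{Step 5.} Suppose $\nu\cdot k=0$. Then $\tilde U$ is bounded above. Comparing $\tilde U+st$ with a constant gives $s\le0$, so $\sigma<0$. Let $K$ be the closure of $\{\tilde w>-\infty\}+\ZZ k$. It is a substationary subset of $\overline S$, invariant under translation by $k$. Let $O$ be the component of $\RR^2\smallsetminus K$ that contains all points with $x\cdot\nu$ large.

Assume first that $O$ does not contain the half-plane on the other side of $S$. The set $K'=\RR^2\smallsetminus O$ is substationary, because $\partial K'\subset K\subset K'$. Also $\{x\cdot\nu\le-C\}\subset K'\subset\{x\cdot\nu\le C\}$ for some $C$. By Lemma \ref{basic}(iii) and periodicity, $v_\nu$ is bounded below, so $\ts(\nu)\ge0$. Then $\liminf\hs(\nu_j)\ge\liminf\ts(\nu_j)\ge0$, contrary to \eqref{contra}.

Otherwise some path in $O$ crosses $\overline S$. Its translates by $\ZZ k$ avoid $K$, so the continua in $K$ have bounded diameter. Hence, for large $R$, some nonempty open and closed subset of $K\cap\overline B_R(x_0)$ misses $\partial B_R(x_0)$. This subset is compact and substationary. Lemma \ref{basic}(iii) then gives $\hs\ge0$ in all directions, again contrary to \eqref{contra}.
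\end{proof}

\section{Homogenization}\label{s:hom}

In the limit equations, the right side is understood to be $0$ when $Du=0$.

\begin{proposition}\label{homog}
Theorem \ref{main1}(c) holds.
\end{proposition}

\begin{proof}
Barriers built from mollifications of $u_0$ show that for every $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{initial}
|u^\e(x,t)-u_0(x)|\le\eta+C_\eta t\qquad\text{for }0<\e\le1 .
\end{equation}
Let $\usup u^\e-\phi$ have a strict local maximum at $(x_0,t_0)$, where $t_0>0$. Put $p=D\phi(x_0,t_0)$ and $\alpha=\phi_t(x_0,t_0)$, and choose $\nu\in\Sp^{n-1}$ with $p=-|p|\nu$.

Along a sequence $\e\to0$, the function $u^\e-\phi$ attains its maximum over a fixed neighborhood at points $(x_\e,t_\e)\to(x_0,t_0)$. Write $x_\e=\e(k_\e+y_\e)$ with $k_\e\in\ZZ^n$ and $y_\e\in[0,1)^n$. We may assume $y_\e\to y_0$. The functions
\[
W_\e(y,\tau)=\e^{-1}\big[u^\e(\e(k_\e+y),t_\e+\e\tau)-u^\e(x_\e,t_\e)\big]
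\]
solve $W_\tau=\FF[W]$. By the maximum property, $W=\usup W_\e$ is a subsolution in $\RR^n\times\RR$ with
\[
W(y,\tau)\le p\cdot(y-y_0)+\alpha\tau,\qquad W(y_0,0)=0 .
\]
Apply (V1) starting from $\tau=-T$. It gives $0=W(y_0,0)\le-\alpha T+|p|\,a_\nu(T)$ for every $T>0$. Hence $\alpha\le\hs(\nu)|p|$, which is the subsolution inequality. The supersolution inequality follows from \eqref{sym}.

If $\hs\equiv\ts$, this function is continuous by Proposition \ref{speeds}. The comparison principle for $u_t=H(Du)$ with continuous $H$, together with \eqref{initial}, shows that the two half-relaxed limits coincide. The converse follows from Theorem \ref{main1}(b).
\end{proof}

\begin{proposition}\label{small}
There is $\delta_n>0$ such that $\hs\equiv\ts$ whenever $\|g\|_{L^\infty}\le\delta_n$.
\end{proposition}

\begin{proof}
Let $\|g\|_{L^\infty}\le\delta<1/(2\sqrt n)$, and suppose $\hs(\nu)>\ts(\nu)$. By \eqref{sym} we may assume $\hs(\nu)>0$. By Proposition \ref{cell}, $\min w_j\to-\infty$.

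Put $\tilde U_j(x)=\delta^2U_j(x/\delta)$ and $\tilde g(x)=g(x/\delta)/\delta$. Then $|\tilde g|\le1$, and $\FF_{\tilde g}[\tilde U_j](x)=\FF[U_j](x/\delta)$. By \eqref{disc}, for large $j$ Lemma \ref{layer} applies to $\tilde U_j$ with $x_0=0$, $M=1$, $c=-3$ and $\eta=1$. Every point of $B_1$ is at distance less than $\rho=\delta\sqrt n$ from a maximum point and from a minimum point of $w_j(\cdot/\delta)$. For large $j$ these points belong to $A$ and $K$, respectively. So $|B_1|\le C(n)(\rho+\rho^2)$, which fails for small $\delta$.
\end{proof}

\section{Nonhomogenization}\label{s:non}

\subsection{Pulsating waves with head and tail speeds}

\begin{proposition}\label{waves}
Theorem \ref{main3} holds.
\end{proposition}

\begin{proof}
By \eqref{sym} it suffices to treat $s=\hs(\nu)\neq0$. Let $w_j$ and $U_j$ be as in \eqref{disc}. Pass to a subsequence along which $\max_BU_j$ and $\min_BU_j$ converge in $[-\infty,\infty)$ for every closed ball $B$ with rational center and radius. Set
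\[
\overline w=\usup w_j,\qquad\underline w=\linf w_j,\qquad\overline U=\overline w-x\cdot\nu,\qquad\underline U=\underline w-x\cdot\nu .
\]

Fix a ball $B_3$ and a level $c$. If $s>0$, then $\FF[U_j]\ge s/2$ in $B_3\cap\{U_j>c-1\}$ for large $j$. If $s<0$, then $\FF_{-g}[-U_j]\ge-s/2$ everywhere for large $j$. So Lemmas \ref{perimeter} and \ref{layer} apply to $U_j$ in the first case and to $-U_j$ in the second.

\underline{Step 1.} We show that $\overline w=\underline w$ a.e. Let $c_1<c_2$ and $0<\rho<\frac12$, and suppose $\underline U(y)<c_1$ and $\overline U(y)>c_2$. By the choice of the subsequence, for all large $j$ the point $y$ is at distance less than $\rho$ from both $\{U_j\le c_1\}$ and $\{U_j\ge c_2\}$. Lemma \ref{layer} and Fatou's lemma give
\[
\big|B_1\cap\{\underline U<c_1\}\cap\{\overline U>c_2\}\big|\le C\Big(\rho+\frac{\rho^2}{c_2-c_1}\Big)
\]
for every unit ball. Let $\rho\to0$, and take the union over rational $c_1<c_2$.

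\underline{Step 2.} We choose $w$ so that
\begin{equation}\label{rep}
w^*=\overline w,\qquad w_*=\underline w,\qquad E=\{\underline w>-\infty\}\ne\emptyset .
\end{equation}

If $s>0$, take $w=\underline w$. Suppose $\overline U(x)>c$. Apply Lemma \ref{perimeter}(ii) at points $x_j\to x$ with $U_j(x_j)\ge c$, along a subsequence. In the limit we obtain
\[
|\{\overline U\ge c\}\cap B_r(x)|\ge4^{-n}|B_r|\qquad\text{for }r\le r_0 .
\]
By Step 1, $\underline U\ge c$ at points arbitrarily close to $x$. Hence $w^*=\overline w$. The set $D=\{\underline w>-\infty\}$ is open, and it is nonempty because $\max\overline w=0$.

If $s<0$, take $w=\overline w$. The same argument for $-U_j$ shows that $\underline U(x)<c$ implies
\[
|\{\underline U\le c\}\cap B_r(x)|\ge4^{-n}|B_r|\qquad\text{for }r\le r_0 .
\]
By Step 1, $w_*=\underline w$. If $\underline w(x)=-\infty$, we may let $c\to-\infty$ in this estimate. Step 1 then shows that $w=-\infty$ at points arbitrarily close to $x$. Thus $E=\{\underline w>-\infty\}$.

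It remains to see that $E\neq\emptyset$ when $s<0$. If $E$ were empty, $D$ would be null by Step 1. By Lemma \ref{null}, a nonempty set $\{\overline U\ge c\}\subset\{x\cdot\nu\le-c\}$ would be substationary. Lemma \ref{basic}(iii) and Proposition \ref{cell} would then give $\hs(\nu)\ge0$, a contradiction.

This proves \eqref{rep}, and (b) follows from it and Step 1.

\underline{Step 3.} By \eqref{rep}, the upper and lower envelopes of the function in (a) are $\arctan(\overline U+st)$ and $\arctan(\underline U+st)$. The first is a subsolution where $\overline U$ is finite, by Proposition \ref{cell} and (V3). Elsewhere it takes its minimum value, and the subsolution inequality is automatic. The second is the lower half-relaxed limit of the supersolutions $\arctan(U_j+\mu_jt)$. This proves (a). Part (d) is Lemma \ref{basic}(i) for $\overline w\ge w$.

The envelopes of the characteristic function of $D$ are the characteristic functions of $\overline D$ and $E$. By \eqref{rep}, $\overline D$ is the closure of the domain of $\overline w$, so it is substationary by Lemma \ref{basic}(ii). The supersolutions $\frac12+\frac1\pi\arctan(\underline U+st+m)$ increase to the characteristic function of $E$ as $m\to\infty$. This proves (c).
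\end{proof}

\subsection{The size of the fingers}

\begin{corollary}\label{fingers}
Let $u^\e(x,0)=-x\cdot\nu$ and $\hs(\nu)\neq0$. Then $u^1(\cdot,t)/t\to\hs(\nu)$ locally uniformly on the nonempty, open, periodic set $E$. For every $t>0$ and every $x$ with rationally independent coordinates,
\[
\limsup_{\e\to0}u^\e(x,t)=-x\cdot\nu+\hs(\nu)t .
\]
The symmetric statements hold if $\ts(\nu)\ne0$.
\end{corollary}

\begin{proof}
By Theorem \ref{main3}(d), $w+\hs(\nu)t\le v_\nu\le a_\nu(t)$, which gives the first claim. Fix a closed ball $B\subset E$. By Kronecker's theorem, $x/\e\in B+\ZZ^n$ for arbitrarily small $\e$, and the second claim follows.
\end{proof}

\section{Laminar forcing term}\label{s:lam}

We prove Theorem \ref{main2} for $n=3$ and period $6$. Replacing $g$ by $6g(6\,\cdot)$ gives period $1$ and multiplies all speeds by $6$. The case $n>3$ follows. Indeed, after a rotation of $(x_3,\dots,x_n)$ we have $\nu_4=\dots=\nu_n=0$, and then $u_\nu$ is the three-dimensional solution.

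\subsection{Construction of the forcing}

In this subsection $x=(x_1,x_2)$. Let $a=\frac1{10}$ and
\[
f(x_1)=ax_1^2\sqrt{1-x_1^2},\qquad Q=\{|x_1|\le1,\ |x_2|\le f(x_1)\}.
\]
The two lobes $Q_\pm=Q\cap\{\pm x_1\ge0\}$ meet only at the origin. The boundary of $Q$ is the smooth immersed curve
\[
\gamma(\theta)=(\cos\theta,\ a\cos^2\theta\sin\theta),
\]
whose upper and lower arcs are tangent at the origin. With $\xi=\sin^2\theta=1-x_1^2$, its curvature is
\[
\kappa(x_1)=\frac{a(1+3\xi-6\xi^2)}{\big(\xi+a^2(1-\xi)(1-3\xi)^2\big)^{3/2}} .
\]
This is a smooth even function on $[-1,1]$. We extend it by the constant $\kappa(1)$.

For $|\theta|\le\pi/2$ we have
\begin{gather*}
|\gamma-e_1|^2\le\xi(\xi+a^2),\qquad 1+3\xi-6\xi^2\le\tfrac{11}8,\\
\xi+a^2(1-\xi)(1-3\xi)^2\ge\xi+a^2(1-7\xi)\ge\tfrac9{10}(\xi+a^2).
\end{gather*}
Since $a\sqrt\xi\le\frac12(\xi+a^2)$, it follows that
\begin{equation}\label{thin}
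\kappa(x_1)\,|x-e_1|\le\tfrac{11}{16}\big(\tfrac{10}9\big)^{3/2}<1\qquad\text{on }\gamma\cap Q_+ .
\end{equation}

Let $\mathcal Q=Q+6\ZZ^2$ and $d=\dist(\cdot,\mathcal Q)$. On the cell $[-3,3]^2$ we have $d=\dist(\cdot,Q)$. Points of the cell outside $Q$ with $x_2\ge0$ have their nearest points on the upper arc, which is smooth and embedded, and similarly for $x_2\le0$. So we can fix $\eta\in(0,\frac12)$ such that $d$ is smooth on $\{0<d<2\eta\}$. There $\Delta d=\kappa_0/(1+\kappa_0d)$, where $\kappa_0$ is the curvature at the nearest point. After decreasing $\eta$, there is $C_0$ such that, within the cell,
\begin{equation}\label{parallel}
\Delta d\ge\kappa(x_1)-C_0d\qquad\text{on }\{0<d<2\eta\}.
\end{equation}
The set $\{d\ge2\eta\}$ is connected, because it contains the boundaries of all cells and $d$ is nondecreasing in $|x_2|$ on $[-3,3]^2$.

Define
\[
g(x):=-\kappa(x_1)+\Lambda\dist(x,\gamma)\qquad\text{on }[-3,3]^2 .
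\]
This function is even in each variable, so its $6\ZZ^2$-periodic extension is Lipschitz. Fix $\Lambda>C_0$ so large that
\begin{enumerate}
\item[(G1)] $g>\max\{3,1/\eta\}$ on $\{d\ge\eta\}$;
\item[(G2)] $-g(x)\,|x-e_1|<1$ on $Q_+$.
\end{enumerate}
Condition (G2) can be met because, by \eqref{thin}, the compact set $\{x\in Q_+:\kappa(x_1)|x-e_1|\ge1\}$ does not meet $\gamma$.

\subsection{The jump of the tail speed}

\begin{proposition}\label{jump}
For this $g$, regarded as a function on $\RR^3$, we have $\ts(\nu)=0$ if $\nu_3=0$, and $\ts(\nu)\ge1/\sqrt3$ if $\nu_3\ne0$.
\end{proposition}

\begin{proof}
\underline{Step 1.} The set $Q\times\RR$ is substationary for the forcing $-g$. Indeed, each of the two smooth sheets of its boundary has curvature $\kappa=-g$. A test surface that touches $Q\times\RR$ from outside touches one of these sheets from its outer side, and this is also true on the line where the sheets meet. If $\nu_3=0$, then $x\cdot\nu$ is bounded on $Q\times\RR$. So Lemma \ref{basic}(iii) and \eqref{sym} give $\ts(\nu)\le0$.

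From now on, let $\nu$ be any direction with $s:=\ts(\nu)<1/\sqrt3$. It remains to show that $\nu_3=0$ and $s\ge0$. Let $z\ge0$ be a periodic supercorrector of speed $s$, and put $Y=z-x\cdot\nu$. Let $N\subset\RR^2$ be the closure of the projection of $\{z<\infty\}$. This set is nonempty and periodic. By Lemma \ref{basic}(ii) and translation invariance in $x_3$, the set $N\times\RR$ is substationary for $-g$. Hence
\begin{equation}\label{touch}
g(x)\le\DIV\big(\widehat{D\phi}\big)(x)\quad\text{if $\phi|_N$ has a local minimum at $x$ and $D\phi(x)\ne0$.}
\end{equation}

\underline{Step 2.} We show that $N\subset\mathcal Q$. Choose $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ with $e\cdot\nu\ge1/\sqrt3$, and let $y=(3,3,y_3)$. The balls $\overline B_1(y+te)$ stay in $\{d\ge1\}\times\RR$, where $g>3$. They have curvature $2$ and normal velocity at most $1$, so they form a subflow. Comparison and periodicity give $v_\nu\ge t/\sqrt3-2$ on $\overline B_1(y)$ for $t\in6\mathbb N$. Since $v_\nu\le z+st$, we get $z=\infty$ on $\overline B_1(y)$. Thus $\dist((3,3),N)\ge1$.

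Suppose that $d(y')\ge2\eta$ and $\dist(y',N)=\eta$ for some $y'\in\RR^2$. A nearest point $x\in N$ has $d(x)\ge\eta$. Then \eqref{touch} with $\phi=|\cdot-y'|$ gives $g(x)\le1/\eta$, contrary to (G1). By connectedness, $\dist(\cdot,N)>\eta$ on all of $\{d\ge2\eta\}$. So $N\subset\{d<2\eta\}$.

Let $x\in[-3,3]^2$ maximize $d$ over $N$. If $d(x)>0$, then \eqref{touch} with $\phi=-d$ and \eqref{parallel} give
\[
-\kappa(x_1)+\Lambda d(x)=g(x)\le-\kappa(x_1)+C_0d(x).
\]
This is impossible because $\Lambda>C_0$. Hence $N\subset\mathcal Q$.

If $\nu_3=0$, then $Y$ is periodic in $x_3$ and attains a finite minimum on $Q\times\RR$. This is a local minimum of $Y$ in $\RR^3$, so $s\ge0$. It remains to exclude $\nu_3\ne0$. By reflection we may assume $\nu_3>0$.

\underline{Step 3.} We show by a Hopf barrier that $z=\infty$ on the axis $\{x_1=x_2=0\}$. Suppose that $c:=Y(0,0,h)$ is finite. By Step 2, the sets
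\[
K(t)=\{x\in Q\times\RR:Y(x)+st\le c\}
\]
form a subflow for $-g$. Since $z\ge0$ and $\nu_3>0$, the coordinate $x_3$ is bounded below on $K(-1)$. Set
\[
q=\tfrac14-x_1^2-(x_3-h-\beta t)^2,\qquad\psi=e^{-\alpha t}q^2,\qquad T=\{q\ge0,\ -1\le t\le0\}.
\]
Fix $\beta$ so large that $q(\cdot,-1)<0$ on $K(-1)$.

For $|x_1|\le\frac12$ we have $\FF_\kappa[f(x_1)-x_2]=0$. So for $\phi=f(x_1)-x_2-\tau\psi$ we have, uniformly on $T$,
\[
\FF_\kappa[\phi]=-\tau\mathcal L\psi+O(\tau^2),\qquad
\mathcal L=\frac{1}{1+f'^2}\,\partial_1^2+\partial_3^2+b(x_1)\partial_1,
\]
where $b$ is bounded. There are $c_1,C_1>0$, independent of $\alpha$, such that
\[
e^{\alpha t}(\mathcal L\psi-\psi_t)\ge\alpha q^2+c_1|Dq|^2-C_1q\qquad\text{on }T.
\]
Since $|Dq|=1$ where $q=0$, the right side has a positive lower bound on $T$ when $\alpha$ is large. Recall that $-g\le\kappa$ on $Q$. Hence, for small $\tau>0$,
\begin{equation}\label{strict}
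\phi_t>\FF_{-g}[\phi]\qquad\text{on }K\cap T.
\end{equation}

On the compact set $K\cap T$, the function $\phi$ is nonnegative where $q=0$, and it is negative at $x=(0,0,h)$, $t=0$. Its minimum is therefore attained at a point with $q>0$ and $-1<t\le0$. At that point the subflow inequality contradicts \eqref{strict}.

\underline{Step 4.} Let $z_\pm$ equal $z$ on $Q_\pm\times\RR$ and $+\infty$ elsewhere. These functions are lower semicontinuous. By Steps 2 and 3, each agrees with $z$ near every point where it is finite. At least one of them is not identically $+\infty$, and is therefore a supercorrector. Since $g$ is even in $x_1$, we may assume it is $z_+$.

The closure $N_+\subset Q_+$ of the projection of its domain is nonempty and compact, and it satisfies \eqref{touch}. A single point cannot satisfy \eqref{touch}, so a point $x\in N_+$ farthest from $e_1$ differs from $e_1$. Taking $\phi=-|\cdot-e_1|$, we get $g(x)\le-1/|x-e_1|$. This contradicts (G2), so $\nu_3=0$.
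\end{proof}

\end{document}
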